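\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ee}{\mathbf e}
\begin{document}
\title{$\ell$-adic congruences in half-integral weight without dimension conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Wang proved prime-power congruences for weakly holomorphic forms of half-integral weight with eta-quotient multipliers, under a dimension inequality and conditions on the polar and constant terms. We remove these hypotheses. For a good prime $\ell$, a suitably normalized form of weight $\kappa/2\ge3/2$ and any level $N$ is congruent to a holomorphic form of level $N\ell$, with modulus $\ell^{\lceil(\kappa-2)v_\ell(n)/2\rceil}$ in the $n$th coefficient. The same holds for harmonic weak Maass forms of weight $3/2$ with any holomorphic shadow. This gives a necessary and sufficient condition for Wang's congruences and a stronger modulus in his recurrence. We also compute the exact codimension of the principal parts for which his congruences can be achieved: it is the number of non-unit eigenvalues of $T(\ell^2)$ on cusp forms.
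\end{abstract}
\maketitle

\section{Introduction and main results}
Many partition statistics are coefficients of weakly holomorphic or mock modular forms of half-integral weight. When such a form is determined by its poles, Hecke operators yield congruences modulo all powers of a prime. This happens only in small weights and levels. The purpose of this paper is to treat all levels and all weights at least $3/2$.

For example, let $\Sigma_j(n)$ be the sum of the $j$th powers of all parts in all overpartitions of $n$. Let $\ell$ be an odd prime and suppose that $\left(\frac{-n}{\ell}\right)=1$. W.~Wang \cite[Corollary 8]{W} showed that $\ell^{5m}\mid\Sigma_3(\ell^{2m}n)$. The corresponding assertion for $\Sigma_7$, with modulus $\ell^{13m}$, is false, since $\Sigma_7(18)=3^4\cdot302780716$. We prove instead that
\begin{equation}\label{seven}
\Sigma_7(\ell^{2m+2}n)-t_\ell\,\Sigma_7(\ell^{2m}n)+\ell^{13}\Sigma_7(\ell^{2m-2}n)\equiv0\pmod{\ell^{13m}}\qquad(m\ge1),
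\end{equation}
where $t_\ell$ is the Hecke eigenvalue of the cusp form $\eta(\tau)^6\eta(2\tau)^9$.

The closest earlier results are \cite[Theorems 1 and 2]{W}. They follow work of Ahlgren, Bringmann, and Lovejoy \cite{ABL}, L.~Wang and Yang \cite{WY}, and Williams \cite{Wi}. Choi, Kim, Kwon, and Lee \cite[Corollary 1.5]{CKKL} obtained similar congruences in plus spaces that contain no cusp forms. In the presence of cusp forms, Bringmann, Guerzhoy, and Kane \cite{BGK} identified $\ell$-adic limits of weakly holomorphic Hecke eigenforms with classical eigenforms; see Guerzhoy \cite{G} for traces of singular moduli. Ramsey \cite[\S6]{R} proved that overconvergent half-integral weight eigenforms of small slope are classical. The growth of valuations under the $U$-operator is studied in \cite{U}, and recurrences like \eqref{seven} in integral weight are due to Kazalicki and Scholl \cite{KS}.

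We work in the setting of \cite{W}. Let $g=\prod_{\delta\mid N}\eta(\delta\tau)^{r_\delta}$ have multiplier $\nu_g$ on $\Gamma_0(N)$, and put $r=\sum r_\delta$, $R=\sum\delta r_\delta$, and $\Delta=\prod\delta^{r_\delta}$. Let
\[
\kappa=2\lambda+1\ge3,\qquad \kappa+r\equiv0\pmod4,\qquad w=\kappa-2 .
\]
For $N\mid N'$, the symbols $S(N')\subset M(N')\subset M^!(N')\subset\mathcal H(N')$ denote the spaces of cusp forms, holomorphic forms, weakly holomorphic forms, and harmonic weak Maass forms whose shadow is holomorphic at the cusps. All have weight $\kappa/2$ and multiplier $\overline\nu_g$ on $\Gamma_0(N')$. The last two spaces coincide if $\kappa\ge5$. Unless stated otherwise, the prime $\ell$ satisfies
\begin{equation*}\tag{P}\label{P}
\ell\ge3,\qquad\ell\nmid N,\qquad 3\mid R\ \text{ if }\ell=3 .
\end{equation*}
Put $d=24$ if $\ell\ge5$ and $d=8$ if $\ell=3$, and let
\[
\epsilon(n)=\left(\frac{(-1)^\lambda(d/8)\Delta n}{\ell}\right).
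\]
The cusp $1/c$ has width $h_c=N/\gcd(c^2,N)$. With $q=e^{2\pi i\tau}$, we write the holomorphic parts of $f\in\mathcal H(N)$ as
\[
f^+=\sum_na(n)q^{n/d},\qquad
\left(f|_{\kappa/2}\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)\right)^+=\sum_na_c(n)q^{n/(dh_c)} .
\]

Fix an identification of $\mathbb C$ with $\overline\Q_\ell$, and let $v$ be the valuation with $v(\ell)=1$. Throughout, $K$ is a sufficiently large finite extension of $\Q_\ell$ with ring of integers $\OO$. We call $f$ \emph{integral} if every $a_c(n)$ lies in $\OO$. For $f\in M^!(N)$ it suffices to check this at infinity \cite[Lemma 16]{W}. Define
\[
\langle n\rangle=\ell^{\lceil wv(n)/2\rceil}\quad(n\ne0),\qquad\langle0\rangle=0 .
\]
The operator $U:\sum a(n)q^{n/d}\mapsto\sum a(\ell^2n)q^{n/d}$ acts on $M(N\ell)$. Let $M(N\ell)^{<w}$ be the sum of its generalized eigenspaces with eigenvalues of valuation less than $w$.

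\begin{theorem}\label{main}
Let $f\in\mathcal H(N)$ be integral, with $a_c(n)\in\langle n\rangle\OO$ for all $c$ and all $n<0$. There is a unique form $H=\sum b(n)q^{n/d}\in M(N\ell)^{<w}$ such that
\[
a(n)\equiv b(n)\pmod{\langle n\rangle}\qquad\text{for every }n\in\Z .
\]
\end{theorem}

The hypothesis on the poles is only a normalization. It is automatic if the polar indices are prime to $\ell$, as they are in both main theorems of \cite{W}, and it always holds after multiplying $f$ by a power of $\ell$. Up to a bounded factor, the theorem holds for every prime (Remark~\ref{bad}). That weaker statement is a variant of Ramsey's theorem; the point of Theorem~\ref{main} is that no factor is lost.

Fix $\chi\in\{1,-1\}$ and put $\mu=\ell^{\lambda-1}\chi$. The congruences of \cite{W} are
\begin{align}
a(\ell^{2m}n)&\equiv0\pmod{\ell^{wm}}&&(m\ge0,\ \epsilon(n)=\chi),\tag{I}\label{I}\\
a(\ell^{j+2}n)&\equiv\mu\,a(\ell^jn)\pmod{\ell^{w\lceil j/2\rceil}}&&(j\ge1,\ n\in\Z).\tag{II}\label{II}
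\end{align}

\begin{corollary}\label{criterion}
Let $f$ and $H$ be as in Theorem~\ref{main}. Then \eqref{I} holds if and only if $b(\ell^{2m}n)=0$ whenever $m\ge0$ and $\epsilon(n)=\chi$. Also, \eqref{II} holds if and only if $UH=\mu H$, and in that case
\begin{equation}\tag{II$'$}\label{IIp}
a(\ell^{j+2}n)\equiv\mu\,a(\ell^jn)\pmod{\ell^{\lfloor w(j+1)/2\rfloor}}\qquad(j\ge0,\ n\in\Z).
\end{equation}
\end{corollary}

For even $j$, the modulus in \eqref{IIp} exceeds that in \eqref{II} by the factor $\ell^{\lambda-1}$. Proposition~\ref{sharp} shows that this gain is best possible.

Our second theorem measures exactly how often \eqref{I} and \eqref{II} hold. Let $\mathcal A$ be the space of $f\in M^!(N)$ that satisfy Wang's two local conditions:
\begin{itemize}
\item[(W1)] if $n<0$ and $a_c(n)\ne0$, then $\epsilon(h_cn)=\chi$;
\item[(W2)] $a_c(0)=0$ whenever $g$ has order at most $0$ at $1/c$.
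\end{itemize}
Put $\MM=\mathcal A\cap M(N)$. Let $\mathcal C$ consist of the $f\in\mathcal A$ whose integral multiples satisfy \eqref{I} and \eqref{II}. By Corollary~\ref{criterion}, $\mathcal C$ is a subspace, and it is enough to test one nonzero integral multiple. Write $T=T(\ell^2)$. Let $s_\ell$ be the number of eigenvalues of $T$ on $S(N)$ that have positive valuation, counted with multiplicity.

\begin{theorem}\label{codim}
For every $N$, $g$, $\kappa$, $\ell$, and $\chi$ as above,
\[
\dim\mathcal A/(\mathcal C+\MM)=s_\ell .
\]
Thus every $f\in\mathcal A$ admits a holomorphic form $G\in\MM$ with $f-G\in\mathcal C$ if and only if $s_\ell=0$.

If $\kappa\ge5$, then $\mathcal C\cap\MM=0$, so $\mathcal C$ has codimension exactly $\dim\MM+s_\ell$ in $\mathcal A$. If moreover $s_\ell=0$ and $f$ is integral, then the unique such $G$ is integral.
\end{theorem}

The dimension inequality in \cite[Theorem 1]{W} forces $\MM=0$, as one sees by applying \cite[Lemma 24]{W} to $gG$ for $G\in\MM$. That theorem is therefore contained in the case $\MM=0$ of Theorem~\ref{codim}. It is also contained in the case $D=0$ of the following statement, which involves no auxiliary form.

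\begin{corollary}\label{asd}
Let $D=\dim\MM$ and $\Pi(X)=\det(X^2-TX+\ell^w\mid\MM)$. For every integral $f\in\mathcal A$, the coefficients of $\ell^{-wD}\Pi(U)f$ satisfy \eqref{I} and \eqref{IIp}.
\end{corollary}

The criterion of Corollary~\ref{criterion} is $\ell$-adic. We do not give a finite procedure that decides it for a given form with algebraic coefficients.

As in \cite{ABL,WY,W}, we start from Hecke iterates of $f$ whose principal parts are highly divisible by $\ell$. After division by this power of $\ell$, they satisfy a recurrence that is integral when read backwards. A finiteness argument then corrects all of them at once by forms without poles, with no loss of precision. The lower bound in Theorem~\ref{codim} is a non-vanishing statement. To prove it, we attach an overconvergent form of weight $2-\kappa/2$ to each non-ordinary eigenform, much as in the $\ell$-adic theory of mock modular forms (see \cite{CC}). We then use the gluing method of Buzzard and Taylor \cite{BT,B}.

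Section~\ref{s2} states the applications. Sections~\ref{s3} and~\ref{s4} collect facts about principal parts and Hecke operators. The main results are proved in Section~\ref{s5}, and the applications in Section~\ref{s6}.

\section{Examples and applications}\label{s2}
\subsection{Powers of parts in overpartitions}
The first application extends \cite[Corollary 8]{W} from cubes to all higher odd powers.

\begin{corollary}\label{over}
Let $j\ge3$ be odd, let $\ell$ be an odd prime, and put $D=\lfloor(j+1)/4\rfloor-1$. Let $\sum p_iX^i$ be the determinant of $X^2-TX+\ell^{2j-1}$ on $\eta(2\tau)\eta(\tau)^{-2}S_{j+1}(\Gamma_0(2))$. If $\left(\frac{-n}\ell\right)=1$ and $m\ge0$, then
\[
\sum_{i=0}^{2D}p_i\,\Sigma_j(\ell^{2m+2i}n)\equiv0\pmod{\ell^{(2j-1)(m+D)}} .
\]
\end{corollary}

\subsection{Sums of core sizes}
Let $c_N(n)$ be the total size of the $N$-cores of the partitions of $n$, and let $p(n)$ be the partition function. Nineteen values of $N$ are treated in \cite[Corollary 5]{W}. With a holomorphic correction term, every $N$ is allowed.

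\begin{corollary}\label{cores}
Let $N\ge2$, let $\ell>\max(N,3)$ be prime, and take $g=\eta$ and $\kappa=3$. There is a form $\sum b(n)q^{n/24}\in M(N\ell)^{<1}$ such that, for all $n\ge0$,
\[
24c_N(n)+(N^2-1)p(n)\equiv b(24n-1)\pmod{\ell^{\lceil v(24n-1)/2\rceil}} .
\]
\end{corollary}

\subsection{Sharpness}
The moduli in Theorem~\ref{main} and in \eqref{IIp} are attained at indices of arbitrarily large valuation.

\begin{proposition}\label{sharp}
Let $f=E_6/\eta$ and $\ell=5$, so that $w=9$ and $\mu=-5^4$. For every $m\ge1$ and $n=23\cdot5^{2m}$,
\[
v\bigl(a(n)-b(n)\bigr)=9m,\qquad v\bigl(a(25n)-\mu a(n)\bigr)=9m+4 .
\]
\end{proposition}

\section{Preliminaries}\label{s3}
\subsection{Expanding sequences}
A series, or a sequence of series, is \emph{bounded} if all of its coefficients lie in one set $\ell^{-C}\OO$. A sequence $(x_m)$ in a $K$-vector space is \emph{expanding} if it satisfies a finite recurrence
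\[
x_m=\sum_{i\ge1}c_ix_{m+i}\qquad\text{with all }v(c_i)>0 .
\]
Equivalently, it is annihilated by a polynomial in the shift operator all of whose roots have negative valuation. Sums, shifts, and linear images of expanding sequences are expanding. Taking the infimum of the valuations in the recurrence shows that
\begin{equation}\label{exp}
\text{a bounded expanding sequence of scalars or series is zero.}
\end{equation}
We put $U_*=\ell^{-w}U$. If $H\in M(N\ell)^{<w}$, then $(U_*^mH)$ is expanding.

\subsection{Principal parts}
Write $\PP^-(F)$ for the terms of negative exponent in the holomorphic parts of $F$ at all cusps. A subscript $K$ indicates forms whose coefficients at all cusps lie in $K$. The next lemma holds for every prime $\ell$ and every multiple $N'$ of $N$.

\begin{lemma}\label{finite}
Every element of $M^!(N')$ is bounded at all cusps, for some $K$. Let $\VV\supset M^!(N')_K$ be a $K$-space of holomorphic parts of forms in $\mathcal H(N')$, each bounded at all cusps. Let $\VV_\OO$, $\VV'$, and $\VV_0$ consist of the elements that are integral, that have integral principal part, and that have zero principal part, respectively. Then $\VV'/(\VV_\OO+\VV_0)$ is finite.
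\end{lemma}

\begin{proof}
Choose $L$ divisible by $24N'$ such that $\nu_g\nu_\eta^\kappa$ is trivial on $\Gamma(L)$. Let $\mathcal X$ be the base change to $\OO$ of the Katz--Mazur model of $X(L)$ over $\Z[\zeta_L]$. It is proper and flat. Its cusps are disjoint sections with formal parameter $q^{1/L}$, and their complement $\mathcal Y$ is affine \cite[\S10.9]{KM}. Put $\Lambda=\eta^\kappa H^0(\mathcal Y,\OO_{\mathcal Y})$. This module consists of integral forms and spans the weakly holomorphic forms on $\Gamma(L)$, which proves the first assertion.

Let $\PP_L$ be the module of all integral formal principal parts at the cusps of $\Gamma(L)$. The kernel and cokernel of $\PP^-:\Lambda\to\PP_L$ are $H^0$ and $H^1$ of the line bundle on $\mathcal X$ attached to $\kappa L/24$ times the sum of the cusps. Hence both are finitely generated. The finite group $\Gamma=\Gamma_0(N')/\Gamma(L)$ acts on these modules by the slash action twisted by the multiplier. The kernel of
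\[
\PP_L^\Gamma/\PP^-(\Lambda^\Gamma)\longrightarrow\PP_L/\PP^-(\Lambda)
\]
embeds in the finite group $H^1(\Gamma,\ker\PP^-)$, so the source of this map is finitely generated. Since $\Lambda^\Gamma\subset\VV_\OO$, so is $\PP_L^\Gamma/\PP^-(\VV_\OO)$. The group $\VV'/(\VV_\OO+\VV_0)$ embeds in the torsion submodule of the latter.
\end{proof}

\subsection{Duality}
By a \emph{dual form} we mean a form of weight $2-\kappa/2$ and multiplier $\nu_g$. At level $N'$, let $\{F,\phi\}$ be the sum, over inequivalent cusps, of the width times the constant term of the product of the expansions of $F$ and $\phi$. We use the following consequences of Serre duality and Stokes' theorem; see \cite[Theorem 3.1]{Bo} and \cite[\S3]{BF}.
\begin{itemize}
\item[(D1)] We have $\{F,\phi\}=0$ if $F\in M^!(N')$ and $\phi$ is a weakly holomorphic dual form. Prescribed terms of exponent at most $0$ belong to some $F\in M^!(N')$ if they pair to zero with all holomorphic dual forms.
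\item[(D2)] Every $s\in S(N')$ is the shadow $\xi\Phi$ of a harmonic dual form $\Phi$. For any such $\Phi$ and any $G\in M(N')$, we have $\{G,\Phi^+\}=(G,s)$, with the Petersson product suitably normalized.
\end{itemize}

\section{Hecke operators at cusps}\label{s4}
\subsection{Level $N$}
The coefficients $a_c(n)$ depend only on $c$ modulo $dN$, and $c\equiv0$ gives the expansion at infinity \cite[\S4]{W}. We therefore regard $f^+$ as a \emph{family} of Laurent series indexed by $c\in\Z/dN\Z$. On arbitrary families define
\[
(Ux)_c(n)=x_{\ell^2c}(\ell^2n),\qquad(Jx)_c(n)=\epsilon(h_cn)x_c(n),\qquad(Vx)_c(n)=x_{\ell^{-2}c}(n/\ell^2),
\]
where a coefficient with nonintegral index is zero. These operators commute with $\PP^-$, and each of them acts on the component $c=0$ by itself. Wang's formula \cite[Theorem 18]{W} states that the Hecke operator on $\mathcal H(N)$ acts on holomorphic parts by
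\begin{equation}\label{T}
T=U+\ell^{\lambda-1}J+\ell^wV .
\end{equation}
Since $UV=1$ and $UJ=JV=0$, we obtain the factorization
\begin{equation}\label{factor}
1-TX+\ell^wX^2=(1-UX)(1-\ell^{\lambda-1}JX)(1-\ell^wVX).
\end{equation}
The product of the last two factors is $1-(\ell^{\lambda-1}J+\ell^wV)X$.

Let $T^*$ be $\ell^w$ times the Hecke operator on harmonic dual forms. The same theorem gives $\xi T^*=T\xi$ and
\begin{equation}\label{Tstar}
T^*=\ell^wU+\ell^{\lambda-1}J^*+V,\qquad(J^*y)_c(n)=\epsilon(-h_cn)y_c(n).
\end{equation}
If the shadow is cuspidal, this formula also holds for the non-holomorphic part.

We extend the pairing to families by
\[
\{x,y\}=\sum_c\omega_c\sum_nx_c(n)y_c(-n),
\]
where $\omega_c$ is $h_c$ divided by the number of classes $c'$ with $1/c'$ equivalent to $1/c$. This equivalence means that $\gcd(c,N)=\gcd(c',N)$ and $c\equiv c'\pmod{\gcd(c^2,N)}$. Hence $\omega_{\ell^2c}=\omega_c$. It follows that $U$ is adjoint to $V$ and that $T$ is adjoint to $T^*$.

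Let $\Theta$ be the span of the series $\sum_{n\in\Z}\varphi(n)nq^{un^2}$ with $u\in\Q_{>0}$ and $\varphi$ periodic.

\begin{lemma}\label{eigen}
The operator $T$ is Hermitian on $S(N)$ and diagonalizable on $M(N)$. Its eigenvalues are integral, and its eigenforms with non-unit eigenvalue are cuspidal. The eigenvalues $\pm(\ell^\lambda+\ell^{\lambda-1})$ can occur only if $\kappa=3$, and a cusp form with such an eigenvalue lies in $\Theta$.
\end{lemma}

\begin{proof}
Integrality follows from \eqref{T}. By (D2) and adjointness, $(TG,s)=(G,Ts)$ for $G\in M(N)$ and $s\in S(N)$. Thus $T$ is Hermitian on $S(N)$ and preserves its orthogonal complement. That complement embeds in the space of families of constant terms, where $T=U+\ell^wU^{-1}$ and $U$ has finite order. There $T$ is diagonalizable, with eigenvalues $\zeta+\ell^w\zeta^{-1}$ for roots of unity $\zeta$. These are units. For $\kappa\ge5$, their complex absolute value is at least $\ell^w-1>\ell^\lambda+\ell^{\lambda-1}$.

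The substitution $\tau\mapsto d\tau$ embeds $S(N)$ in one of Shimura's spaces of level prime to $\ell$, and $T$ becomes his $T(\ell^2)$. The Shimura lifts of a cusp form are cuspidal, provided that for $\kappa=3$ it is orthogonal to the unary theta series \cite{S,C}. On such forms, Deligne's bound gives eigenvalues of absolute value at most $2\ell^{w/2}<\ell^\lambda+\ell^{\lambda-1}$.
\end{proof}

\subsection{Level $N\ell$}
On forms of level $N\ell$, the operator $U$ on expansions at infinity is the double-coset operator of $\left(\begin{smallmatrix}1&0\\0&\ell^2\end{smallmatrix}\right)$. The compatibility of the multiplier with this matrix is inherited from $\Gamma_0(N)$ \cite[\S4]{W}. Thus $U$ preserves our spaces of level $N\ell$, in either weight $k\in\{\kappa/2,\,2-\kappa/2\}$, and
\[
UF=\ell^{-2}\sum_{b\bmod\ell^2}\zeta_bF\bigl((\tau+b)/\ell^2\bigr)
\]
for certain roots of unity $\zeta_b$.

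Say that a cusp $a/c$ in lowest terms has type~1 if $\ell\mid c$, and type~2 otherwise. Let $p_i(F)\ge0$ be the largest pole order of $F^+$ at the cusps of type $i$, measured in powers of $q$.

\begin{lemma}\label{poles}
We have $p_1(UF)\le\ell^{-2}p_1(F)$. If $p_1(F)=0$, then $p_2(UF)=\ell^2p_2(F)$, and each nonzero polar coefficient of $UF$ is a polar coefficient of $F$ multiplied by $\ell^{2k-2}$ and a root of unity. If $k>0$ and $F$ is integral at all cusps, then so is $\ell^2UF$.
\end{lemma}

\begin{proof}
Let $\gamma\in\mathrm{SL}_2(\Z)$ have first column $(a,c)$, and put $e_b=\gcd(a+bc,\ell^2)$. Then
$\left(\begin{smallmatrix}1&b\\0&\ell^2\end{smallmatrix}\right)\gamma=\gamma_b\left(\begin{smallmatrix}e_b&*\\0&\ell^2/e_b\end{smallmatrix}\right)$,
where $\gamma_b\in\mathrm{SL}_2(\Z)$ has first column $((a+bc)/e_b,\ \ell^2c/e_b)$. Hence, for roots of unity $\zeta_b'$ and rational numbers $u_b$,
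\begin{equation}\label{Ucusp}
(UF)|_k\gamma=\ell^{-2}\sum_b\zeta'_b\,e_b^k\,(F|_k\gamma_b)\bigl(e_b^2\tau/\ell^2+u_b\bigr).
\end{equation}
If $\ell\mid c$, then every $e_b$ equals $1$ and every $\gamma_b\infty$ has type~1. If $\ell\nmid c$, then exactly one $b$ has $e_b=\ell^2$, and this is the only $b$ for which $\gamma_b\infty$ has type~2. Every cusp $a'/c$ of type~2 arises in this way, from $a=\ell^2a'$ and $b=0$. All the assertions follow.
\end{proof}

\section{Proofs of the main results}\label{s5}
\subsection{The holomorphic form}
We first prove Theorem~\ref{main} up to a bounded factor. The mechanism is the one behind the classicality theorems of Kassaei \cite{K} and Ramsey \cite{R}.

\begin{proposition}\label{asymp}
Let $f\in\mathcal H(N)$, with $f^+$ bounded at infinity. There is a unique $H\in M(N\ell)^{<w}$ such that the sequence $U_*^m(f^+-H)$ is bounded at infinity.
\end{proposition}

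\begin{proof}
Uniqueness follows from \eqref{exp}. Suppose first that $f$ is weakly holomorphic. The exponents at level $N\ell$ have bounded denominators, so Lemma~\ref{poles} gives $p_1(U^mf)=0$ for large $m$. The same lemma then shows that the principal parts of the forms $U_*^mf$ are bounded. By Lemma~\ref{finite}, there are $H_m\in M(N\ell)_K$ such that $U_*^mf-H_m$ is bounded at all cusps. Consequently $U_*H_m-H_{m+1}$ is bounded.

Write $H_m=H_m'+H_m''$, where $H_m'\in M(N\ell)^{<w}$ and $H_m''$ lies in the $U$-stable complement. On the complement $U_*$ has integral eigenvalues and so preserves a lattice. Hence $(H_m'')$ is bounded. On $M(N\ell)^{<w}$ the powers of $U_*^{-1}$ tend to zero. Therefore $H=\lim U_*^{-m}H_m'$ exists, and
\[
H_m'-U_*^mH=\sum_{i\ge0}U_*^{-i}\bigl(H'_{m+i}-U_*^{-1}H'_{m+i+1}\bigr)
\]
is bounded. This settles the weakly holomorphic case.

Now let $\kappa=3$. By Serre and Stark \cite{SS}, $\xi f$ is a finite sum of series $\sum_n\varphi(n)q^{un^2/d}$ with $u$ squarefree and $\varphi$ periodic. The operator $U$ replaces $\varphi(n)$ by $\varphi(\ell n)$. Hence $U^{i+j}\xi f=U^i\xi f$ for some $i\ge0$ and $j\ge1$. Since $\xi U_*=U\xi$, the form $(U_*^{i+j}-U_*^i)f$ is weakly holomorphic. Let $\widetilde H$ be the form attached to it, and put $H=(U_*^{i+j}-U_*^i)^{-1}\widetilde H\in M(N\ell)^{<1}$. Each series $x_m=U_*^m(f^+-H)$ is bounded, and so is the sequence $x_{m+i+j}-x_{m+i}$. By the ultrametric inequality, $(x_m)$ is bounded.
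\end{proof}

\begin{remark}\label{bad}
This proof uses \eqref{P} only to know that $U$ preserves the spaces of level $N\ell$. For an arbitrary prime $\ell$, that is true after replacing $f$, $g$, $N$, $d$ by $f(24\tau)$, $g(24\tau)$, $576N$, $1$; see \cite[Proposition 1.5]{S}. So the congruence of Theorem~\ref{main} holds modulo $\ell^{-C}\langle n\rangle$ for every prime, with $C$ independent of $n$ and $H$ of level $576N\ell$. This includes $\ell=2$ and $\ell\mid N$.
\end{remark}

\subsection{The exact modulus}
Let $f\in\mathcal H(N)$ be integral, and consider the $T$-stable space of families $\VV=M^!(N)_K+K[T]f^+$. The possible shadows form a finite-dimensional space. For large $K$, some nonzero element of $K[T]$ therefore maps $f$ into $M^!(N)_K$. Hence $\VV_0$ has finite dimension. By \eqref{T}, the operator $T$ preserves $\VV_\OO$, $\VV'$, and $\VV_0$.

\begin{lemma}\label{key}
Let $(f_m)_{m\ge-1}$ be a sequence in $\VV'$ with $f_{-1},f_0\in\VV_\OO$ and
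\begin{equation}\label{rec}
f_{m-1}=Tf_m-\ell^wf_{m+1}\qquad(m\ge0).
\end{equation}
There is an expanding solution $(G_m)_{m\ge-1}$ of \eqref{rec} in $\VV_0$ such that every $f_m-G_m$ is integral.
\end{lemma}

\begin{proof}
Put $A(x,y)=(Tx-\ell^wy,\,x)$ and $\mathbf f_m=(f_{m-1},f_m)$, so that $A\mathbf f_{m+1}=\mathbf f_m$. The group $Q=(\VV'/(\VV_\OO+\VV_0))^2$ is finite by Lemma~\ref{finite}. The classes of all the $\mathbf f_m$ lie in $\bigcap_iA^iQ$, and $A$ is bijective on this subgroup. The class of $\mathbf f_0$ is zero, so all these classes are zero.

Let $\Lambda_0=(\VV_0\cap\VV_\OO)^2$, a lattice in $\VV_0^2$. We have shown that
\[
C_m=\{\mathbf G\in\VV_0^2:\mathbf f_m-\mathbf G\in\VV_\OO^2\}
\]
is nonempty. It is a coset of $\Lambda_0$, hence compact, and $AC_{m+1}\subset C_m$. We may therefore choose $\mathbf G_m\in C_m$ with $A\mathbf G_{m+1}=\mathbf G_m$ for all $m\ge0$. Note that $\mathbf G_0\in C_0=\Lambda_0$.

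By Fitting's lemma, $\Lambda_0$ is the direct sum of a submodule on which $A$ is an automorphism and one on which $A$ is topologically nilpotent. Let $\mathbf u$ be the component of $\mathbf G_0$ in the first summand. Replace $\mathbf G_m$ by $\mathbf G_m-A^{-m}\mathbf u$, which still lies in $C_m$. The new sequence is the orbit under $A^{-1}$ of an element of the second summand, so it is expanding. The shape of $A$ allows us to write $\mathbf G_m=(G_{m-1},G_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Uniqueness follows from \eqref{exp}. Write $f$ for the family $f^+$, and define
\[
\sum_{m\ge0}F_mX^m=(1-\ell^{w-1}X^2)(1-TX+\ell^wX^2)^{-1}f .
\]
By \eqref{factor}, $J^3=J$, and $w-1=2\lambda-2$, this series equals
\begin{equation}\label{gen}
(1-\ell^wVX)^{-1}\bigl(1+\ell^{\lambda-1}JX+\ell^{w-1}(J^2-1)X^2\bigr)(1-UX)^{-1}f .
\end{equation}
Let $\mathcal N$ be the module of integral families, or series, whose coefficients at indices divisible by $\ell$ lie in $\ell^\lambda\OO$. We have $\langle n\rangle=\ell^{wm}$ if $v(n)=2m$, and $\langle n\rangle=\ell^{wm+\lambda}$ if $v(n)=2m+1$. Therefore
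\begin{equation}\label{N}
x(n)\in\langle n\rangle\OO\ \text{ for all }n\quad\Longleftrightarrow\quad U_*^mx\in\mathcal N\ \text{ for all }m\ge0 .
\end{equation}
By hypothesis this applies to $P=\PP^-(f)$. Hence $U^mP$, $\ell^{\lambda-1}JU^{m-1}P$, and $\ell^{w-1}(J^2-1)U^{m-2}P$ are divisible by $\ell^{wm-\lambda}$ whenever the exponent of $U$ is nonnegative. By \eqref{gen}, so is $\PP^-(F_m)$.

Set
\[
f_{-1}=\ell^{\lambda-1}Tf,\qquad f_0=(\ell^\lambda+\ell^{\lambda-1})f,\qquad f_m=\ell^{\lambda-wm}F_m\quad(m\ge1).
\]
We have $F_1=Tf$, $F_2=TF_1-(\ell^w+\ell^{w-1})f$, and $F_{m+1}=TF_m-\ell^wF_{m-1}$ for $m\ge2$. These relations give \eqref{rec}, so Lemma~\ref{key} provides a sequence $(G_m)$.

Multiply $\sum F_mX^m$ by $1-(\ell^{\lambda-1}J+\ell^wV)X$, use \eqref{factor}, and compare the coefficients of $X^{m+2}$. After division by $\ell^{wm+w-1}$, the result is
\[
U_*^m(\ell^{w+1}U_*^2-1)f=\ell^\lambda(f_{m+2}-Vf_{m+1})-Jf_{m+1}\qquad(m\ge0).
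\]
Take the component at infinity, and let $H$ be as in Proposition~\ref{asymp}. Replace $f$ by $x=f^+-H$ on the left, and each $f_i$ by $f_i-G_i$ on the right. Both sides change by expanding sequences and become bounded, so they remain equal by \eqref{exp}. The right side now lies in $\mathcal N$. Thus
\[
U_*^mx\in\ell^{w+1}U_*^{m+2}x+\mathcal N\qquad(m\ge0).
\]
Since $(U_*^mx)$ is bounded, iteration gives $U_*^mx\in\mathcal N$. Now apply \eqref{N}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
We have $\lambda-1+\lceil wj/2\rceil=\lfloor w(j+1)/2\rfloor$. So every series whose $n$th coefficient lies in $\langle n\rangle\OO$ for all $n$ satisfies \eqref{I} and \eqref{IIp}. Applied to $f^+-H$, this proves that the stated conditions are sufficient. Conversely, \eqref{I} makes the expanding sequences $\ell^{-wm}b(\ell^{2m}n)$ with $\epsilon(n)=\chi$ bounded. Similarly, \eqref{II} makes $U_*^m(U-\mu)H$ bounded. These sequences then vanish by \eqref{exp}.
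\end{proof}

\subsection{A continuation lemma}
Let $M^*$ be the space of weakly holomorphic dual forms of level $N\ell$ over $K$. Let $\mathcal B\supset M^*$ be the space of bounded Laurent series in $q^{R/24}K((q))$.

\begin{lemma}\label{glue}
Let $\psi=\sum\psi(n)q^{n/d}\in\mathcal B$. Suppose that $Q(U)\psi\in M^*$ for a polynomial $Q=1+\sum_{i\ge1}c_iX^i$ with all $v(c_i)>0$. If $\psi(n)=0$ for all $n$ in some residue class $n_0\bmod\ell$, then $\psi\in M^*$.
\end{lemma}

\begin{proof}
Let $Y$ be the rigid analytic curve $X_0(N\ell)$. Let $\deg:Y\to[0,1]$ be the degree of the marked subgroup of order $\ell$. It is $1$ if that subgroup is multiplicative, $0$ if it is \'etale, and strictly between these values on the supersingular annuli. The cusps of positive degree are those of type~1. For rational $0<\rho<1$, the set $Y_\rho=\{\deg\ge\rho\}$ is a connected affinoid. By the theory of the canonical subgroup, the correspondence $U_\ell$ maps $Y_\rho$ into $Y_{\rho'}$ for some $\rho'>\rho$ \cite[\S\S3--4]{B}.

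Division by $g$ turns dual forms into forms of the even weight $j=(4-\kappa-r)/2$ with trivial multiplier. Let $\mathcal F$ be the line bundle on $Y$ of weight $j$ forms $F$, regular away from the cusps, for which $gF$ has poles of order at most $C$ in $q$. We choose $C\ge0$ so that $Q(U)\psi/g$ is a section. The operator $F\mapsto g^{-1}U(gF)$ is given by the correspondence $U_\ell^2$ twisted by the modular unit $g(\tau/\ell^2)/g(\tau)$. By \eqref{Ucusp}, it respects the bound $C$ at the cusps of type~1. It therefore acts on $H^0(Y_\rho,\mathcal F)$. It is compact, because it factors through restriction to $Y_{\rho'}$.

The expansion of $gF$ at infinity embeds $H^0(Y_\rho,\mathcal F)$ in $\mathcal B$, where $Q(U)$ is injective. By the Fredholm alternative \cite{Se}, $Q(U)$ is bijective on $H^0(Y_\rho,\mathcal F)$. Since $\rho$ is arbitrary, $\psi/g$ is the expansion of a section $F$ over $\{\deg>0\}$.

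Choose $L$ divisible by $24N\ell^2$ such that the quotients $u_x=g(\tau+dx/\ell)/g(\tau)$, for $0\le x<\ell$, are functions on $X(L)$. The translations $\tau\mapsto\tau+dx/\ell$ induce maps $\iota_x:X(L)\to Y$. The weight $j$ form $F_x=u_x\iota_x^*F$ is defined outside $Z_x=\iota_x^{-1}\{\deg=0\}$, and its poles are at cusps.

The sets $Z_x$ are pairwise disjoint. Indeed, the quotient of $\mathbb C/(\Z+(\tau+dx/\ell)\Z)$ by its marked subgroup, generated by $1/\ell$, is an elliptic curve $E'$ independent of $x$. The kernel of the dual isogeny is generated by $\tau/\ell+dx/\ell^2$, so these kernels are distinct subgroups of $E'$. The set $Z_x$ is the locus where the $x$th kernel is multiplicative. But $E'$ has at most one multiplicative subgroup of order $\ell$.

Next, $W=X(L)\setminus\bigcup_xZ_x$ is connected. The special fiber of the Katz--Mazur model is a reduced union of Igusa curves, each passing through every supersingular point \cite[Theorem 13.7.6]{KM}. Each $Z_x$ is a union of connected components of the ordinary locus, and $\infty\in W$. Hence $W$ is the tube of a nonempty union of Igusa curves, which is a connected closed set. Such a tube is connected, because the formal fibers of a model with reduced special fiber are connected \cite{Bos}.

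Put $\zeta=e^{2\pi i/\ell}$. The hypothesis on the coefficients says that $\sum_x\zeta^{-n_0x}F_x$ has zero expansion at infinity. It therefore vanishes on $W$. So the section $F_0$ on the complement of $Z_0$ and the section $-\sum_{x\ne0}\zeta^{-n_0x}F_x$ on the complement of $\bigcup_{x\ne0}Z_x$ agree on the overlap. The $Z_x$ are disjoint affinoids, so these two complements form an admissible cover of $X(L)$. By rigid GAGA, the glued section is an algebraic modular form with poles only at cusps. It is invariant under $\Gamma_0(N\ell)$ because $F_0$ is. Thus $\psi\in M^*$.
\end{proof}

\subsection{The codimension formula}
For $f\in\mathcal A$, we now use the Hecke differences of \cite{W}, normalized by
\[
f_{-1}=\mu f,\qquad\sum_{m\ge0}\ell^{wm}f_mX^m=(1-\mu X)(1-TX+\ell^wX^2)^{-1}f .
\]
They satisfy \eqref{rec}. Let $\ee=(J^2+\chi J)/2$ be the projection onto the indices with $\epsilon(h_cn)=\chi$, and put $P=\PP^-(f)$. By (W1), $UP=0$ and $JP=\chi P$. Also $\ee V=0$ and $\ee J=\chi\ee$. Hence \eqref{factor} gives, for $m\ge0$,
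\begin{equation}\label{fm}
\PP^-(f_m)=V^mP,\qquad\ee f_m=\ee U_*^mf,\qquad U_*^m(U-\mu)f=\ell^wf_{m+1}-(\ell^{\lambda-1}J+\ell^wV)f_m .
\end{equation}
By Lemma~\ref{key} and \eqref{exp}, there is a unique expanding sequence $G_m=G_m(f)$ in $M(N)$ for which $f_m-G_m$ is bounded. It satisfies \eqref{rec} and is linear in $f$. If $f$ is integral, so is every $f_m-G_m$.

The order of $g$ at $1/c$ depends only on $\gcd(c,N)$, so $T$ preserves (W2). The constant terms of $G_m$ at the cusps in (W2) are therefore bounded, and hence zero. Thus $G_m\in\MM$. Applying \eqref{exp} to \eqref{fm}, we obtain at infinity
\begin{equation}\label{Gm}
\ee U_*^mH=\ee G_m,\qquad U_*^m(U-\mu)H=\ell^wG_{m+1}-(\ell^{\lambda-1}J+\ell^wV)G_m .
\end{equation}
In particular, Corollary~\ref{criterion} shows that $f\in\mathcal C$ if all $G_m(f)$ vanish.

\begin{proof}[Proof of Corollary~\ref{asd}]
We have $\ell^{-wD}\Pi(U)=\prod_t(1-tU_*+\ell^wU_*^2)$, where $t$ runs over the eigenvalues of $T$ on $\MM$ with multiplicity. This operator preserves the series whose $n$th coefficient lies in $\langle n\rangle\OO$. So the image of $f-H$ satisfies \eqref{I} and \eqref{IIp}. The same polynomial in the shift operator annihilates $(G_m)$. By \eqref{Gm}, the image $H^*$ of $H$ satisfies $UH^*=\mu H^*$ and $\ee U^mH^*=0$ for all $m\ge0$.
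\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
Let $G_{m,t}$ be the component of $G_m$ in the $t$-eigenspace $\MM_t$ of $T$. By Lemma~\ref{eigen}, the space $S'=\bigoplus_{v(t)>0}\MM_t$ lies in $S(N)$ and has dimension $s_\ell$. Define
\[
B:\mathcal A\to S',\qquad B(f)=\sum_{v(t)>0}(G_{-1,t}-\mu G_{0,t}).
\]
We show that $B$ is surjective with kernel $\mathcal C+\MM$.

\smallskip\noindent\emph{Step 1: holomorphic forms.}
Let $f\in\MM_t$. If $v(t)>0$, then $(f_m)$ is itself expanding, so $(G_{-1},G_0)=(\mu f,f)$. If $v(t)=0$, let $\alpha,\beta$ be the roots of $X^2-tX+\ell^w$, with $\alpha$ a unit. The expanding solutions of \eqref{rec} in $\MM_t$ are the sequences $\beta^{-m}G$. Solving the recurrence gives
\[
G_m(f)=\frac{\alpha-\mu}{\alpha-\beta}\,\beta^{-m}f .
\]
The factor vanishes only if $\kappa=3$ and $t=\chi(1+\ell)$; we call this eigenvalue exceptional. It follows that $\MM\subset\ker B$. It also follows that any $f\in\ker B$ can be changed by an element of $\MM$ so that $G_{m,t}=0$ for all non-exceptional $t$.

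\smallskip\noindent\emph{Step 2: the exceptional component vanishes.}
Let $\kappa=3$, $t=\chi(1+\ell)$, and $f\in\mathcal A$. Write $G_{m,t}=(\chi\ell)^{-m}G$. The $t$-component $x_m$ of the family of constant terms of $f_m$ satisfies \eqref{rec} and $x_{-1}=\chi x_0$. Thus $x_m=\chi^mx_0$ is bounded, and \eqref{exp} shows that $G$ is cuspidal. By Lemma~\ref{eigen}, $G\in\Theta$.

The space $\Theta$ is stable under the slash action of $\mathrm{GL}_2^+(\Q)$. Hence the orthogonal projection $\pi$ onto $\Theta$, from the holomorphic weight $3/2$ forms on all congruence subgroups, commutes with this action. In particular it commutes with $U$ and $\ee$. The coefficient of $q^{n/d}$ in an element of $\Theta$ has valuation at least $v(n)/2-O(1)$. So the expanding sequence $U_*^m\pi H$ is bounded, and $\pi H=0$. By \eqref{Gm}, $\ee\pi G_m=0$ for all $m\ge0$. The characteristic root $(\chi\ell)^{-1}$ occurs in no component of $(G_m)$ other than $(G_{m,t})$. Therefore $\ee G=\ee\pi G=0$.

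Since $UT=U^2+\ell$, we have $(U-\chi)(U-\chi\ell)G=0$. Since $U^mG\to0$, this forces $UG=\chi\ell G$. The equation $TG=tG$ now reads $(J+\ell V)G=\chi G$. Together with $\ee G=0$, it shows that the coefficients of $G$ at indices not divisible by $\ell^2$ vanish. The others then vanish by induction on $v(n)$. Hence $G=0$, and Step~1 gives $\ker B\subset\mathcal C+\MM$ in every weight.

\smallskip\noindent\emph{Step 3: $\mathcal C\subset\ker B$.}
Let $f\in\mathcal C$. By Corollary~\ref{criterion} and \eqref{Gm}, we have $G_{m+1}=(\ell^{-\lambda}J+V)G_m$ at infinity. Induction on $v(n)$ shows that, for each $n\ne0$, the $n$th coefficient of $\ell^{2\lambda}G_{m+2}-G_m$ vanishes for large $m$. By \eqref{exp} it vanishes for all $m$. A constant form of weight $\kappa/2$ is zero, so $\ell^{2\lambda}G_{m+2}=G_m$. Comparison with \eqref{rec} gives $G_{m,t}=0$ unless $t=\pm(\ell^\lambda+\ell^{\lambda-1})$.

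For $\kappa=3$ these two values are units, so $B(f)=0$. For $\kappa\ge5$ they are not eigenvalues, so all $G_m(f)$ vanish. In that case Step~1 also gives $\mathcal C\cap\MM=0$.

\smallskip\noindent\emph{Step 4: a formula for $B$.}
Let $s=\sum s_t\in S'$ with $s_t\in\MM_t$. For each $t$ choose a harmonic dual form $\Phi_t$ of level $N$ with shadow $s_t$. Since $t$ is real, $\phi_t=(T^*-t)\Phi_t$ is weakly holomorphic. Put $Q_t(X)=1-tX+\ell^wX^2$. By \eqref{Tstar},
\begin{equation}\label{Phi}
U(T^*-t)=Q_t(U),\qquad Q_t(U)\Phi_t=U\phi_t .
\end{equation}
Because $v(t)>0$, the coefficients of the power series $1/Q_t$ tend to zero. We may therefore define bounded families
\[
y_t=Q_t(U)^{-1}U\phi_t,\qquad z_t=(T^*-t)y_t-\phi_t .
\]
Then $Uz_t=0$. The operator $Q_t(U)$ preserves the families supported on $n\le0$ and is injective on them. Hence $y_t$ and $\Phi_t^+$ agree at all indices $n\le0$. It follows that $z_t$ is supported on $n>0$, and that $\{G,y_t\}=(G,s_t)$ for $G\in M(N)$.

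Let $f\in\mathcal A$. The numbers $u_m=\{f_m-G_m,y_t\}$ are bounded. By \eqref{rec}, adjointness, (D1), and \eqref{fm},
\[
u_{m-1}+\ell^wu_{m+1}=\{f_m-G_m,\ ty_t+\phi_t+z_t\}=tu_m+\{P,U^mz_t\}\qquad(m\ge0).
\]
The last term is zero for $m\ge1$. So $(u_m)_{m\ge0}$ is expanding, and hence zero. The case $m=0$ gives $u_{-1}=\{P,z_t\}$. On the other hand, $f_{-1}=\mu f_0$ gives $u_{-1}-\mu u_0=-(G_{-1}-\mu G_0,s_t)$. Summing over $t$, with $z=\sum z_t$, we obtain
\begin{equation}\label{Bz}
(B(f),s)=-\{\PP^-(f),z\}.
\end{equation}

\smallskip\noindent\emph{Step 5: $B$ is surjective.}
Suppose that $s$ is orthogonal to $B(\mathcal A)$. We must show that $s=0$. Consider principal parts $P$ supported at the cusp $\infty$, on indices with $\epsilon(n)=\chi$. This cusp corresponds to the classes $c\equiv0\pmod N$, all of which are fixed by multiplication by $\ell^2$. On these classes the components of $z$, like those of any dual form, equal $\nu_g\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ times the component $c=0$. So $\{P,z\}$ is computed from the expansions at infinity, and from now on we keep only those.

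If $P$ pairs to zero with all holomorphic dual forms of level $N$, then by (D1) it is the principal part of some $f\in\mathcal A$. In that case $\{P,z\}=0$ by \eqref{Bz}. The holomorphic dual forms make up a finite-dimensional space. By linear algebra, one of them, say $\vartheta$, has the same coefficients as $z$ at all $n$ with $\epsilon(-n)=\chi$. At these indices $J^*$ acts by $\chi$ and $V$ contributes nothing. Therefore the coefficients of
\[
\psi=\sum_t\bigl((\ell^wU+\mu-t)y_t-\phi_t\bigr)-\vartheta
\]
vanish at all of them. Lemma~\ref{glue}, with $Q=\prod_tQ_t$, gives $\psi\in M^*$.

In the $K[U]$-module $\mathcal B/M^*$, we now have $Q_t(U)y_t=0$ and $\sum_t(\ell^wU+\mu-t)y_t=0$. The polynomials $Q_t$ are pairwise coprime, so each summand vanishes. Moreover, $\ell^wX+\mu-t$ is coprime to $Q_t$ unless $t=\mu+\ell^w/\mu=\chi(\ell^{\lambda-1}+\ell^\lambda)$. Lemma~\ref{eigen} excludes this value for non-unit eigenvalues. Hence $y_t\in M^*$ for every $t$.

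The form $\Psi=\Phi_t-y_t$ is thus a harmonic dual form of level $N\ell$ with shadow $s_t$. By \eqref{Phi},
\[
\Psi-tU\Psi+\ell^wU^2\Psi=0 .
\]
Lemma~\ref{poles} gives $p_1(\Psi)\le\ell^{-2}p_1(\Psi)$, so $p_1(\Psi)=0$. It then gives $\ell^4p_2(\Psi)\le\ell^2p_2(\Psi)$, so $\Psi^+$ has no poles at all. By (D2) at level $N\ell$, we get $(s_t,s_t)=\{s_t,\Psi^+\}=0$. Hence $s=0$, which proves the dimension formula.

\smallskip\noindent\emph{Step 6: integrality.}
Let $\kappa\ge5$ and $s_\ell=0$. Let $f$ be integral, with $f-G\in\mathcal C$. Suppose that $G$ is not integral. Choose $c$ with $v(c)>0$ such that $cG$ is integral and has nonzero reduction modulo the maximal ideal. By Step~3, all $G_m(c(f-G))$ vanish, so $(T-\mu)c(f-G)$ is divisible by $\ell^w$. Since $v(\mu)>0$, the form $T(cG)$ reduces to zero. But all eigenvalues of $T$ on $M(N)$ are units, so $T$ is an automorphism of the lattice of integral holomorphic forms. This is a contradiction.
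\end{proof}

\section{Proofs of the applications}\label{s6}
\begin{proof}[Proof of Corollary~\ref{over}]
Take $N=2$ and $g=\eta(\tau)^2/\eta(2\tau)$, so that $1/g$ generates overpartitions. Marking the parts of size $i$ multiplies this series by $2q^i/(1-q^{2i})$. Hence $f=\sum\Sigma_j(n)q^n$ equals $E/g$, where
\[
E=2\sum_{n\ge1}\bigl(\sigma_j(n)-\sigma_j(n/2)\bigr)q^n\in M_{j+1}(\Gamma_0(2)).
\]
Here $\lambda=j$, $w=2j-1$, $R=0$, and $\Delta=1/2$. The order of $g$ is $0$ at infinity and $1/8$ at the cusp $0$, which has width $2$. The only polar index is therefore $-d/8$, and $\epsilon(-d/4)=1$. Since $f$ vanishes at infinity, it lies in $\mathcal A$ for $\chi=1$. The same orders give $\MM=g^{-1}S_{j+1}(\Gamma_0(2))$, which has dimension $D$. Finally, $\epsilon(dn)=\left(\frac{-n}\ell\right)$, and Corollary~\ref{asd} applies. For $j=7$ the space $\MM$ is spanned by $\eta(\tau)^6\eta(2\tau)^9$, which gives \eqref{seven}.
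\end{proof}

\begin{proof}[Proof of Corollary~\ref{cores}]
By an identity of Rolen, in the form \cite[(1)]{W},
\[
\frac{N(NE_2(N\tau)-E_2(\tau))}{\eta(\tau)}=\sum_{n\ge0}\bigl(24c_N(n)+(N^2-1)p(n)+(N-1)(24n-1)p(n)\bigr)q^{n-1/24}.
\]
This is an integral element of $M^!(N)$. Its polar indices at $1/c$ lie in $[-h_c,-1]$, so they are prime to $\ell>N$. Apply Theorem~\ref{main}, and note that $\langle24n-1\rangle$ divides $24n-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Here $N=1$, $g=\eta$, $\chi=\epsilon(-1)=-1$, and $\MM=\eta^{-1}S_6(\mathrm{SL}_2(\Z))=0$. So the forms $f_m$ in \eqref{fm} are integral, and
\[
f_m=q^{-25^m/24}+\gamma_mq^{23/24}+\cdots .
\]
We claim that $\gamma_m$ is a unit for $m\ge1$. Let a prime denote $q\,d/dq$, and let $j$ be the modular invariant. Write
\[
F=\eta f_m=E_6A_0(j),\qquad F'-\tfrac12E_2F=E_4^2A_1(j),
\]
where $A_0$ and $A_1$ are polynomials over $\OO$. Modulo $5$ we have $E_4\equiv1$ and $E_2\equiv E_6$. Hence
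\[
\eta^{-23}f_m'=\eta^{-24}\bigl(F'-\tfrac1{24}E_2F\bigr)\equiv jA_1(j)+\tfrac{11}{24}(j-1728)A_0(j).
\]
The left side is congruent to $\frac{23}{24}\gamma_m+O(q)$, so the polynomial on the right is constant modulo $5$. Evaluating it at $j=0$ gives $\gamma_m\equiv-A_0(0)$. For $i\ge1$, the series $E_6j^i\equiv-j^{i-1}j'$ has constant term $0$ modulo $5$. Thus $A_0(0)$ is congruent to the constant term of $F$. That term is the coefficient of $q^{25^m/24}$ in $\eta$, which is $\pm1$. This proves the claim.

The third identity in \eqref{fm}, at the index $23$, reads
\[
5^{-9m}\bigl(a(25n)-\mu a(n)\bigr)=5^9\gamma_{m+1}\pm5^4\gamma_m .
\]
This gives the second assertion. Put $x=a-b$. Since $UH=\mu H$, the number $x(25n)-\mu x(n)$ also has valuation $9m+4$. Theorem~\ref{main} gives $v(x(25n))\ge9m+9$, and therefore $v(x(n))=9m$.
\end{proof}

\section*{AI declaration}
This paper was written by an AI system. The value of $\Sigma_7(18)$ was computed without software and is not used in any proof.

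\end{document}
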